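# Learning coefficients and limiting posteriors of linear networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, at every parameter of a deep linear network, the local learning coefficient is half the local codimension of the set of parameters computing the same function. We also determine its multiplicity. The theorem holds for linear systems on any directed graph, so it covers tensor trains, state-space models and weighted automata. For deep linear networks with a target of any rank, we then find the exact leading term of the marginal likelihood and the limiting posterior, which is an explicit ensemble of block triangular random matrices. The zero-target case proves Tian's conjecture on small balls of real Gaussian products.

## 1. Introduction

If a real analytic loss $\mathcal L\ge0$ vanishes at $\theta^0$, then the volume of $\{\mathcal L\le s\}$ near $\theta^0$ has order $s^\lambda(\log 1/s)^{m-1}$. The number $\lambda$ is the *local learning coefficient*, or real log canonical threshold, and $m$ is its *multiplicity* [W, L+]. The values at the most singular point give the order of the marginal likelihood. Watanabe's theory [W] also describes the leading constant and the limiting posterior, but only through a resolution of singularities, which is rarely explicit.

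A deep linear network computes $P(A)=A_N\cdots A_1$. The best previous results known to us are the following.

* Aoyagi and Watanabe [AW] found the global pair $(\lambda,m)$ for two layers, and Aoyagi [Ao] found it for every depth. Pepin Lehalleur and Rimányi [PR] identified the global $\lambda$ with half the codimension of the fibre of $P$.
* Local coefficients are estimated numerically in [L+]. They are computed at selected points of two- and three-layer networks in [MI].
* Hanin and Zlokapa [HZ] computed the evidence for scalar output.
* For zero target and Gaussian prior, Tian [T] found the leading constant over $\mathbb C$. Over $\mathbb R$ he found it when $m\le2$ or some width is $1$, and conjectured the general formula. He also left open the real operator-norm constant and targets of positive rank.

Related singularities of state-space models are studied in [NY].

We prove two theorems. **Theorem A** gives $(\lambda,m)$ at every point, for a much larger class of models. **Theorem B** gives the leading constant and the joint limit law of the weights and the rescaled error, for all depths, widths and target ranks. It settles the three problems from [T] just listed and gives an explicit singular Bernstein–von Mises theorem. Neither proof uses resolution of singularities.

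The counting of scales in Section 3 is a real analogue of the jet-scheme method [Mu]. The filling rule, the layered graph of Section 4 and the picture of a window of scales are taken from [T].

## 2. Results

### 2.1 Local learning coefficients

Fix a finite directed graph, with loops and parallel arrows allowed. An arrow $a$ goes from $a_-$ to $a_+$. Vertex $i$ has a state space $V_i=\mathbb R^{d_i}$, together with $p_i\ge0$ inputs and $l_i\ge0$ outputs. A *system* $\theta$ consists of linear maps
$$A_a:V_{a_-}\to V_{a_+},\qquad B_i:\mathbb R^{p_i}\to V_i,\qquad C_i:V_i\to\mathbb R^{l_i}.$$
Its *response* along a path $\gamma:i\to j$, possibly trivial, is $f_\gamma(\theta)=C_jA_\gamma B_i$.

Let $R_i(\theta)$ be the block row of the matrices $A_\gamma B$, over paths of length at most $\rho$ ending at $i$. Let $O_i(\theta)$ be the block column of the $CA_\gamma$, over such paths starting at $i$. Fix $\rho\ge\sum d_i$ so large that
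$$A_aR_{a_-}=R_{a_+}\Pi_a\quad\text{with }\Pi_a\text{ polynomial in }\theta.\tag{1}$$
This is possible by the Hilbert basis theorem. Given $\theta^0$, put
$$\mathcal L(\theta)=\sum_{|\gamma|\le2\rho+1}\|f_\gamma(\theta)-f_\gamma(\theta^0)\|^2 .$$
Its zero set, the *fibre*, consists of the systems with the same responses as $\theta^0$. For an acyclic graph the sum runs over all paths.

Subspaces are graded by vertices, and *invariant* means preserved by all $A_a$. Let $\mathcal R$ be the smallest invariant subspace containing $\operatorname{im}B$, and let $\mathcal N$ be the largest one inside $\ker C$. A system is *reachable* if $\mathcal R=V$. Let $r$ be the dimension vector of $\mathcal R/(\mathcal R\cap\mathcal N)$ for $\theta^0$. For a dimension vector $w$, put
$$b_i(w)=p_i+\sum_{a_+=i}w_{a_-}-w_i,\qquad E(w)=\sum_i\big[b_i(w)(d_i-w_i+r_i)+l_iw_i\big].$$
Call $w$ *feasible* if it is obtained from $0$ by steps $v\to v+1_i$ with $b_i(v)>0$.

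A *cut* of $\theta^0$ is an invariant subspace $W$ of feasible dimension with $\mathcal R\subset W\subset\mathcal R+\mathcal N$. Let $c$ be the minimum of $E(\dim W)$ over cuts. Let $m$ be the largest number of members of a strictly increasing chain of cuts attaining $c$.

**Theorem A.** *For every $\theta^0$ and every sufficiently small neighbourhood $\Omega$ of it,*
$$\operatorname{vol}\{\theta\in\Omega:\mathcal L(\theta)\le\varepsilon^2\}\asymp\varepsilon^{c}(\log1/\varepsilon)^{m-1}\qquad(\varepsilon\downarrow0).$$
*Moreover, $c$ is the codimension of the fibre at $\theta^0$. Thus the local learning coefficient is half the local codimension, and its multiplicity is $m$.*

At the direct sum of a minimal system and a zero system, every chain of feasible vectors between $r$ and $d$ is realized by cuts. So the global coefficient is $\frac12\min E(w)$ over these vectors.

A path with parallel arrows is a tensor train. One vertex with $g\ge1$ loops and $p,l\ge1$ is a state-space model ($g=1$) or a weighted automaton. In this case $E$ is concave, and globally
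$$2\lambda=(g-1)rd+r(p+l)+(d-r)\min(p,l).$$
The multiplicity is $1$ unless $p=l$ and $d>r$. It is then $d-r+1$ for $g=1$, and $2$ for $g\ge2$.

For deep linear networks, Theorem A becomes an integer program in the ranks of the partial products.

**Corollary A′.** *Let $N\ge2$, $A_j\in\mathbb R^{d_j\times d_{j-1}}$ and $r=\operatorname{rank}P(A)$. Then*
$$2\lambda(A)=r(d_0+d_N-r)+\min\sum_{j=1}^N(u_{j-1}-u_j)(d_j-u_j).$$
*The minimum is over integers $d_0=u_0\ge\dots\ge u_N=r$ with $u_j\le d_j$ and*
$$u_i-u_j\le d_i-\operatorname{rank}(A_j\cdots A_{i+1})\qquad(i<j).$$

For example, take three $2\times2$ matrices of rank one with product zero. Then $\lambda=3/2$, and $m-1$ is the number of zero matrices among $A_2A_1$ and $A_3A_2$.

### 2.2 The limiting posterior

Fix widths $d_0,\dots,d_N$ and an index $j_0$ with $d_{j_0}=n:=\min d_j$. Put $\nu_j=d_{j-1}-n$ for $1\le j\le j_0$, and $\nu_j=d_j-n$ for $j>j_0$. Let the target $M$ lie in the manifold $\mathcal M_r$ of $d_N\times d_0$ matrices of rank $r\le n$. Put
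$$k=n-r,\qquad \delta=\dim\mathcal M_r=r(d_0+d_N-r).$$

**The filling rule.** Let $\nu_*$ be the $k$th smallest element of the multiset $\{\nu_j+i:1\le j\le N,\ i\ge0\}$. Let $j_1<\dots<j_\mu$ be the layers with $\nu_j\le\nu_*$. Put $h=k-\sum_j(\nu_*-\nu_j)_+$ and
$$e_j=(\nu_*-\nu_j)_++\mathbf 1_{j\in\{j_1,\dots,j_h\}},\qquad f_j=\nu_j+e_j,$$
$$c_*=\sum_{j=1}^N\nu_je_j+\frac12\Big(k^2+\sum_{j=1}^Ne_j^2\Big),\qquad q=h(\mu-h),\qquad H=\prod_{1\le i\le h<i'\le\mu}(i'-i).$$
For $k=0$, set $e_j=q=0$ and $H=1$.

Block indices $\alpha,\beta$ range over $\{1,\dots,N,\infty\}$, with $e_\infty=r$ and $f_\infty=-k$. With $S(e)=\prod_{i=1}^e\Gamma(i/2)$, define
$$\mathsf a=\frac{2^{-(N-1)c_*/2}}{H}\,\frac{\prod_\alpha S(e_\alpha)}{S(n)}\prod_{j=1}^N\frac{\prod_{\alpha\ne j}\prod_{i=1}^{e_\alpha}\Gamma\big(\frac{f_j-f_\alpha+i}2\big)}{\prod_{i=e_j+1}^n\Gamma\big(\frac{\nu_j+i}2\big)},\tag{2}$$
where the $q$ factors $\Gamma(0)$ are omitted.

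**The limit ensemble.** Write $\varphi$ for the standard Gaussian density on any Euclidean space. For $a\ge-1$, let $\mathcal G(e,a)$ be the law of $QT$, where $Q$ is Haar in $O(e)$ and $T$ is an independent upper triangular matrix. The entries of $T$ are independent, standard Gaussian above the diagonal, with $T_{ii}\sim\chi_{a+e-i+1}$ and $\chi_0=0$. For $a>-1$, the Bartlett decomposition shows that this law has density $|\det X|^a\varphi(X)/g(e,a)$, where
$$g(e,a)=2^{ea/2}S(e)^{-1}\prod_{i=1}^e\Gamma\big(\tfrac{a+i}2\big).$$

Split $\mathbb R^n=\bigoplus_\alpha\mathbb R^{e_\alpha}$, and write $X^{\beta\alpha}$ for the block of $X$ from $\alpha$ to $\beta$. Let $<_j$ be the order
$$j+1,\dots,N,\infty,1,\dots,j.$$
Define $n\times n$ matrices $X_1,\dots,X_N,Y$ with independent blocks as follows.

* For $\alpha,\beta\ne j$, take $X_j^{\alpha\alpha}\sim\mathcal G(e_\alpha,f_j-f_\alpha)$, and take $X_j^{\beta\alpha}$ standard Gaussian if $\beta<_j\alpha$.
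* For $\alpha\le N$, take $Y^{\alpha\alpha}\sim\mathcal G(e_\alpha,\nu_\alpha)$, and take $Y^{\beta\alpha}$ standard Gaussian if $\beta<\alpha$.
* All other blocks vanish.

We *pad* these matrices to the original sizes. Take independent Haar matrices $O_j\in O(d_j)$, let each $*$ denote an independent standard Gaussian block, and put
$$A_j^*=O_j\begin{pmatrix}X_j&0\\ *&*\end{pmatrix}O_{j-1}^\top\quad(j\le j_0),\qquad A_j^*=O_j\begin{pmatrix}X_j&*\\0&*\end{pmatrix}O_{j-1}^\top\quad(j>j_0).$$
Put $Y^*=O_N(Y\oplus0)O_0^\top$. The product $P(A^*)$ has rank $r$, and $Y^*$ is normal to $\mathcal M_r$ there. Let $\Delta^*$ be $Y^*$ plus a conditionally independent standard Gaussian tangent vector to $\mathcal M_r$ at $P(A^*)$.

Let $p$ be the density of $P(A^*)$ with respect to Riemannian volume on $\mathcal M_r$, so that $p=1$ for $r=0$. Explicitly,
$$p(M)=\frac{\gamma(M_r)}{v_{d_0}v_{d_N}(\det M_r)^{d_0+d_N-2r}}.$$
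Here $M_r$ is the diagonal matrix of nonzero singular values of $M$, and $\gamma$ is the density of $X_N^{\infty\infty}\cdots X_1^{\infty\infty}$. The number $v_d=\pi^{r(d-r)/2}S(r)S(d-r)/S(d)$ is the volume of the Grassmannian of $r$-planes in $\mathbb R^d$.

**Theorem B.** *Put $\lambda=(\delta+c_*)/2$. If $\Psi$ is continuous and decays faster than every power, then*
$$\lim_{t\to\infty}\frac{t^\lambda}{(\log t)^q}\int\Psi\big(A,\sqrt t\,(P(A)-M)\big)\,dA=\int\Psi\,d\mathfrak m_M,$$
*where the measure $\mathfrak m_M$ is given by*
$$\varphi(A)\,e^{-\|\Delta\|_F^2/2}\,\mathfrak m_M=(2\pi)^{\delta/2}\,\mathsf a\,p(M)\cdot\operatorname{Law}\big(A^*,\Delta^*\mid P(A^*)=M\big).$$

In particular, for standard Gaussian weights,
$$\mathbb E\,e^{-t\|P-M\|_F^2/2}\sim(2\pi)^{\delta/2}\,\mathsf a\,p(M)\,t^{-\lambda}(\log t)^q.$$

**Corollary C (small balls).** *For standard real Gaussian weights, take $r=0$ above. For the Frobenius and operator norms,*
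$$\mathbb P(\|P\|^2\le s)\sim\kappa\,s^{c_*/2}(\log1/s)^q\qquad(s\downarrow0),$$
*with*
$$\kappa_F=\frac{2^{-c_*/2}\,\mathsf a}{\Gamma(c_*/2+1)},\qquad\kappa_{\rm op}=2^{-c_*/2}\,\mathsf a\;\frac{\prod_{i=1}^n\Gamma(\frac{i+1}2)}{\prod_{j=1}^N\prod_{i=1}^{e_j}\Gamma(\frac{\nu_j+i+n+1}2)}.$$

The constant $\kappa_F$ is the expression $BK_1(e)$ conjectured in [T], whose shell factor $B$ equals $1/H$. For example, $\kappa_F=\sqrt{2\pi}/48$ for three $2\times2$ factors.

**Corollary D (singular Bernstein–von Mises theorem).** *Observe $(x_i,Mx_i+z_i)$ for $i\le t$. The $x_i$ are i.i.d. with finite positive definite second moment, and the $z_i$ are independent standard Gaussian noise. Let the prior density $\pi(A)$ be continuous, positive and rapidly decreasing. Put $\Xi_t=t^{-1/2}\sum z_ix_i^\top$, $\Sigma_t=t^{-1}\sum x_ix_i^\top$ and*
$$\mathfrak n_t=\pi(A)\exp\big(\langle\Xi_t,\Delta\rangle-\tfrac12\operatorname{tr}\Delta\Sigma_t\Delta^\top\big)\,\mathfrak m_M .$$
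*Write $|\mathfrak n_t|$ for its total mass. Then the marginal likelihood, divided by the likelihood of $M$, equals*
$$|\mathfrak n_t|\,t^{-\lambda}(\log t)^q(1+o_P(1)).$$
*The bounded-Lipschitz distance between $\mathfrak n_t/|\mathfrak n_t|$ and the posterior law of $(A,\sqrt t(P-M))$ tends to zero in probability.*

*If all widths equal $n$, then under the limiting posterior every layer has rank exactly $n-\lceil(n-r)/N\rceil$.*

So in a deep square network with a rank-deficient target, each layer loses only one dimension, however small the rank of the target is.

## 3. Proof of Theorem A

### 3.1 Algebraic preliminaries

We use the uniqueness of minimal realizations [BR]. For every system in the fibre, $\mathcal R/(\mathcal R\cap\mathcal N)$ is uniquely isomorphic to one reachable system $\hat\theta$ of dimension $r$ with $\mathcal N=0$.

Call invariant subspaces $U\subset W$ a *pair* if $\operatorname{im}B\subset W$, $U\subset\ker C$ and $\dim W-\dim U=r$. Then $\mathcal R\subset W$ and $U\subset\mathcal N$. In the fibre, counting dimensions gives $W=\mathcal R+U$ and $U=W\cap\mathcal N$. Conversely, every invariant $W$ between $\mathcal R$ and $\mathcal R+\mathcal N$ gives a pair in this way, with $W/U\cong\hat\theta$.

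**Lemma 1.** *(a) The dimension vector of a reachable system is feasible. In particular, $\mathcal R$ is a cut.*

*(b) Let $w'\ge w$ be feasible. Any reachable system of dimension $w$ can be enlarged to a reachable system of dimension $w'$ by adding basis vectors one at a time. Each new vector is killed by all arrows at the time it is added.*

*Proof.* (a) Grow a subspace $U$ from $0$. As long as $U\ne V$, some space $\operatorname{im}B_i+\sum_{a_+=i}A_aU_{a_-}$ contains a vector outside $U_i$, and we add that vector to $U_i$. By construction this space already contains $U_i$, so $b_i(\dim U)>0$ at each step.

(b) We use the exchange argument of chip-firing [BLS]. Suppose $w\ne w'$. In a sequence of steps leading to $w'$, take the first step $v\to v+1_i$ that leaves $\{v\le w\}$. Then $v_i=w_i$, so $b_i(w)\ge b_i(v)>0$, and $w+1_i\le w'$.

The matrix $(B_i,(A_a)_{a_+=i})$ has full row rank $w_i$ and has $w_i+b_i(w)$ columns. Append an independent row, and let all arrows kill the new basis vector. The new reachable space projects onto the old state space. It therefore contains the column space of the enlarged matrix, and so it is everything. Now iterate. ∎

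**The codimension.** Let $w$ be feasible with $r\le w\le d$. The choices of a subspace $W$ of dimension $w$, together with a surjection onto the state space of $\hat\theta$, form a manifold of dimension $\sum w_i(d_i-w_i+r_i)$. Let $U$ be the kernel of the surjection. The systems for which $U\subset W$ is a pair inducing $\hat\theta$ form an affine space of codimension
$$\sum_i\big[(b_i(w)+w_i)(d_i-w_i+r_i)+l_iw_i\big].$$
By Lemma 1(b), a dense open part of this affine space has $\mathcal R=W$. There the system determines both $W$ and the surjection.

Hence the stratum $\{\dim\mathcal R=w\}$ of the fibre has pure codimension $E(w)$. Having a pair of given dimension is a closed condition, because flag manifolds are compact. So the closure of the stratum consists exactly of the systems in the fibre that have a cut of dimension $w$. These strata cover the fibre by Lemma 1(a), so the codimension at $\theta^0$ is $c$.

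### 3.2 Boxes

By monotonicity we may take $\varepsilon=e^{-L}$ with $L$ an integer. Call the first $r_i$ basis vectors of $V_i$ *core* and the others *extra*, and extend $\hat\theta$ by zero. A *height function* $y$ maps the extra vectors to $\{0,\dots,L\}$. All implicit constants below are independent of $L$ and $y$.

Extend $y$ in two ways: $y^-=0$ on core vectors and inputs, and $y^+=L$ on core vectors and outputs. The *order* of the matrix entry in row $z$ and column $x$ is
$$o(z,x)=(y^+(z)-y^-(x))_+ .$$
Put $\|X\|_y=\max|X_{zx}|e^{o(z,x)}$. Since $y^-\le y^+$, we have $\|XX'\|_y\lesssim\|X\|_y\|X'\|_y$. Multiplication on either side by a matrix of $\hat\theta$ is also bounded in this norm.

The group $G=\prod GL(V_i)$ acts on systems and preserves $\mathcal L$. Define
$$\mathrm{Box}(y,K)=\{\theta:\|\theta-\hat\theta\|_y\le K\},\qquad\Gamma(y,K)=\{g\in G:\|g-1\|_y\le K\}.$$
On a box, the product bounds give $\mathcal L\lesssim e^{-2L}$ and $\|R(\theta)-R(\hat\theta)\|_y\lesssim1$.

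For $0\le s<L$, let $w(s)$ be the dimension vector counting basis vectors with $y^-\le s$. Call an entry *crossing at $s$* if $y^-(x)\le s<y^+(z)$. The number of crossing entries of $\theta$, minus the number of crossing entries of $g$, is $E(w(s))$. So, for fixed $K$ and $K'$,
$$\frac{\operatorname{vol}\mathrm{Box}(y,K)}{\operatorname{vol}\Gamma(y,K')}\asymp e^{-\Phi(y)},\qquad\Phi(y)=\sum_{s=0}^{L-1}E(w(s)).\tag{3}$$

Put $D=\operatorname{diag}(e^{-y^-})$, and call a basis vector *active* if $y^-<L$. Say that $R$ is *adapted* if $D^{-1}R$ is bounded and its active rows have a bounded right inverse.

**Lemma 2.** *If $R$ is adapted, $X$ is bounded and $\|XR\|_y\lesssim1$, then $\|X\|_y\lesssim1$.*

*Proof.* Inactive rows of $R$ contribute $O(e^{-L})$ to $XR$. Remove them and multiply by the right inverse. This gives $|X_{zx}|e^{-y^-(x)}\lesssim e^{-y^+(z)}$ for active $x$. Entries of order zero, which include all inactive columns, need only the boundedness of $X$. ∎

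### 3.3 The upper bound

**Covering by boxes.** Let $\theta\in\Omega$ satisfy $\mathcal L(\theta)\le\varepsilon^2$. Let $\hat R,\hat O$ be the matrices of the minimal system. Fix a right inverse $\hat R^+$ and a left inverse $\hat O^+$, and put
$$\iota=R\hat R^+,\qquad\varpi=\hat O^+O.$$
The entries of $OR$, $OA_aR$ and $CR$ are responses, so
$$\varpi R=\hat R+O(\varepsilon),\qquad\varpi A_aR=\hat A_a\hat R+O(\varepsilon),\qquad CR=\hat C\hat R+O(\varepsilon).\tag{4}$$
In particular, $\varpi\iota=1+O(\varepsilon)$.

Take the columns of $\iota$ as core basis, and an orthonormal basis of $\ker\varpi$ as extra basis. This change of basis lies in a fixed compact set $G_0\subset G$. By the singular value decomposition, we may choose the extra basis so that the extra rows of each $R_i$ are orthogonal. Let $y(x)$ be the element of $\{0,\dots,L\}$ nearest to minus the logarithm of the norm of row $x$.

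In this basis $R\hat R^+=\binom10$. Together with the orthogonality, this shows that $R$ is adapted. Use (4) for core and output rows, and (1) for extra rows. This shows that $B-\hat B$, $(A_a-\hat A_a)R$ and $(C-\hat C)R$ have bounded $y$-norm. By Lemma 2, $\theta\in G_0\,\mathrm{Box}(y,K)$ for a fixed $K$.

**The volume of one piece.** For a small fixed $\kappa$, the product bounds and the Neumann series give
$$\Gamma(y,\kappa)\,\mathrm{Box}(y,K)\subset\mathrm{Box}(y,K')$$
with $K'$ fixed. So every point of $G_0\mathrm{Box}(y,K)$ is moved into $\mathrm{Box}(y,K')$ by a set of group elements of volume $\gtrsim\operatorname{vol}\Gamma(y,\kappa)$. These elements lie in a fixed compact subset of $G$. Fubini's theorem and (3) give
$$\operatorname{vol}\big(G_0\mathrm{Box}(y,K)\big)\lesssim e^{-\Phi(y)}.$$

**Which heights occur.** Call a value of $w(\cdot)$ *long* if it is taken at least $\ell_*$ times. We claim that, for $\Omega$ small and $\ell_*$ large, the long values are the dimensions of a chain of cuts of $\theta^0$.

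If $w(s)$ is long, the entries crossing at $s$ have order at least $\ell_*$. Replace all such entries, for all long values, by those of $\hat\theta$. This moves $\theta$ by $O(e^{-\ell_*})$ and creates the nested pairs
$$\operatorname{span}\{y^+\le s\}\subset\operatorname{span}\{y^-\le s\}.$$
Having nested pairs of prescribed dimensions is a closed condition, and there are finitely many choices of dimensions. Hence $\theta^0$ has such nested pairs.

It remains to check feasibility. The matrices $D^{-1}A_aD$ and $D^{-1}B$ are bounded. Their entries from $\{y^->s\}$ to $\{y^-\le s\}$ are $O(e^{-\ell_*})$. Truncate this rescaled system to the coordinates $\{y^-\le s\}$. Its matrix $R$ differs by $O(e^{-\ell_*})$ from the corresponding rows of $D^{-1}R$, which have a bounded right inverse. The truncated system is therefore reachable, and Lemma 1(a) proves the claim.

**Summation.** Suppose $w(\cdot)$ takes the values $w^i$ with durations $\ell_i$. These data determine $y$ up to boundedly many choices, and
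$$\Phi(y)-cL=\sum_i\ell_i\,(E(w^i)-c).$$
Values that are not long contribute $O(1)$. Long values with $E>c$ contribute convergent geometric series. At most $m$ long values have $E=c$, and the sum of their durations is determined by the other durations. Hence $\sum_ye^{-\Phi(y)}\lesssim e^{-cL}L^{m-1}$.

### 3.4 The lower bound

Let $W^0\subsetneq\dots\subsetneq W^{m-1}$ be cuts attaining $c$, and put $U^i=W^i\cap\mathcal N$. Choose core vectors in $\mathcal R$ that lift the basis of $\hat\theta$. Choose the extra vectors adapted to the flag $(U^i)$. An extra vector has *level* $i$ if it first appears in $U^i$, and level $m$ if it never appears.

Take integers $0=s_0<\dots<s_m=L$ with all gaps at least $\ell_*$, and give level $i$ the height $s_i$. Then $\Phi(y)=cL$, and $\theta^0-\hat\theta$ vanishes in every entry of positive order. So, for bounded $\xi$, the systems with entries
$$\theta(\xi)_{zx}=\theta^0_{zx}+\xi_{zx}e^{-o(z,x)}$$
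lie in a box with fixed $K$.

As the gaps tend to infinity, $(D^{-1}AD,D^{-1}B)$ converges uniformly for bounded $\xi$. In the limit, the core rows are those of $\hat\theta$. In an extra row, the entry is $0$ if the column has higher level than the row, and it is $\theta^0_{zx}+\xi_{zx}$ otherwise. Here core and input columns count as level $0$.

The active coordinates form a quotient of this limit system. Apply Lemma 1(b) successively to $r\le\dim W^0\le\dots\le\dim W^{m-1}$. It shows that the quotient is reachable for some $\xi$, and hence on a dense open set of $\xi$.

Fix a small closed cube in this set, close to $0$, and let $\mathrm{Box}^*(y)$ be the set of corresponding systems $\theta(\xi)$. For large $\ell_*$, the matrix $R$ is adapted throughout $\mathrm{Box}^*(y)$. Choose a compact neighbourhood $G_1$ of $1\in G$, independent of $y$, with $G_1\mathrm{Box}^*(y)\subset\Omega$.

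Suppose $\theta$ and $g\theta$ both lie in $\mathrm{Box}^*(y)$, with $g$ bounded. Then
$$(g-1)R(\theta)=R(g\theta)-R(\theta),$$
so Lemma 2 gives $\|g-1\|_y\lesssim1$. Fubini's theorem and (3) now give
$$\operatorname{vol}\big(G_1\mathrm{Box}^*(y)\big)\gtrsim e^{-cL}.$$

On this set, the largest singular values of $R_i$ are comparable to the numbers $e^{-y^-(x)}$, for active $x$ at vertex $i$. Each of the levels $1,\dots,m-1$ is nonempty. So a system determines $s_1,\dots,s_{m-1}$ up to $O(1)$, and these sets have bounded overlap. There are $\asymp L^{m-1}$ of them, and $\mathcal L\lesssim e^{-2L}$ on each. This proves Theorem A. ∎

### 3.5 Proof of Corollary A′

Take the path with vertices $1,\dots,N-1$, with $p_1=d_0$ and $l_{N-1}=d_N$ and no other inputs or outputs. Feasibility means $d_0\ge w_1\ge\dots\ge w_{N-1}$. After adjoining $W_0=V_0$ and $W_N=\operatorname{im}P$, the cuts are exactly the invariant families whose dimensions $u$ decrease weakly from $d_0$ to $r$. Substitution in $E$ gives the stated objective.

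The rank inequalities are necessary, because $A_j\cdots A_{i+1}$ maps $W_i$ into $W_j$.

For sufficiency, choose bases in which the $A_j$ are partial permutation matrices (see [PR, §2]). The basis vectors then form strands. Select all strands at layer $0$. At layer $j$, keep the surviving selected strands, and add the strands that end earliest until $u_j$ are selected.

This procedure fails only if more than $u_j$ selected strands reach some layer $j$. Let $i<j$ be the last layer at which a strand reaching $j$ was added. All $d_i-u_i$ unselected strands at layer $i$ then also reach $j$. So $\operatorname{rank}(A_j\cdots A_{i+1})>d_i-u_i+u_j$, a contradiction. ∎

## 4. Gaussian products near the matrices of rank $r$

We return to the notation of Section 2.2. Write $\sigma_a$ for the $a$th largest singular value. Let $P_\sharp$ be the best rank-$r$ approximation of $P$, and put $P_\flat=P-P_\sharp$. For $K\ge2$ and $L\ge1$, let
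$$\mathcal E(K,L)=\{\max_j\|A_j\|_{\rm op}\le K,\ \ \sigma_r(P)\ge1/K,\ \ \sigma_{r+1}(P)\le Ke^{-L}\}.$$
The middle condition is void when $r=0$.

**Proposition 3.** *For standard Gaussian $A$,*
$$\mathbb P(\mathcal E(K,L))\lesssim K^{O(1)}e^{-c_*L}L^q.\tag{5}$$
*If $F$ is continuous with compact support in $\{(A,Y):\operatorname{rank}P(A)\ge r\}$, then as $L\to\infty$*
$$e^{c_*L}(2L)^{-q}\,\mathbb E\,F(A,e^LP_\flat)\longrightarrow\mathsf a\,\mathbb E\big[F(A^*,Y^*)e^{\|Y^*\|_F^2/2}\big].\tag{6}$$

A Gaussian $(n+\nu)\times n$ matrix has the law of $O\binom X0$, with $O$ Haar and $X\sim\mathcal G(n,\nu)$ independent. Apply this layer by layer, moving away from $j_0$ in both directions. It shows that $A$ is the padding of independent matrices with laws $\mathcal G(n,\nu_j)$. We may therefore assume that all sizes equal $n$ and $A_j\sim\mathcal G(n,\nu_j)$. The case $k=0$ is then trivial, so assume $k\ge1$.

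This square model makes sense for real $\nu_j\ge0$. We will perturb the $\nu_j$ so that the logarithms disappear, compute the perturbed limit exactly, and prove that the two limits commute.

### 4.1 An estimate for each pattern of scales

Let $Q_0$ be Haar and independent of $A$. Take successive QR decompositions $A_jQ_{j-1}=Q_jT_j$. The $Q_j$ are Haar, and they and all the entries of the $T_j$ are independent.

Form a graph with nodes $(j,a)$, for $0\le j\le N$ and $1\le a\le n$. For $a\le b$ it has an edge $\mathsf e:(j-1,b)\to(j,a)$ of weight $T_{\mathsf e}=(T_j)_{ab}$. The *capacity* of this edge is $\nu_j+n-a+1$ if $a=b$, and $1$ otherwise. The density of $T_{\mathsf e}$ is proportional to $|z|^{\mathrm{cap}(\mathsf e)-1}e^{-z^2/2}$, with $z>0$ on the diagonal. Entries of $T_j\cdots T_1$ are sums over paths.

A *profile* is a sequence $n=u_0\ge\dots\ge u_N=r$, identified with the set of nodes $\{(j,a):a\le u_j\}$. Put $e'_j=u_{j-1}-u_j$. The edges leaving this set have total capacity
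$$\mathsf E(u)=\sum_je_j'(\nu_j+n-u_j)=\frac{k(k+1)}2+\sum_j\sum_{i=0}^{e_j'-1}(\nu_j+i).\tag{7}$$

Put $P_j=A_j\cdots A_1$. On $\mathcal E(K,L)$, define
$$y(j,a)=\lceil j\log K-\log\sigma_a(P_j)\rceil\quad(a>r),\qquad y(j,a)=0\quad(a\le r).$$
This function is nondecreasing in both arguments and vanishes on layer $0$. It satisfies $y(N,a)\ge L$ for $a>r$. It differs from $-\log\sigma_a(P_j)$ by $O(\log K)$ at every node.

Hence the sets $\{y\le s\}$, for integers $0\le s<L$, run through a chain of profiles $u^i$ with durations $\ell_i$. Call $\ell_\infty=(\max y-\lceil L\rceil)_+$ the *overshoot*.

**General position.** Write $T_j\cdots T_1=D_jU_j$, with $D_j$ diagonal and $U_j$ unipotent. Let $\vartheta_{j,a}$ be the absolute inner product of two unit vectors: the wedge of the top $a$ right singular vectors of $P_j$, and the wedge of the first $a$ columns of $Q_0$. Given $A$, its law is fixed and has no atom at $0$.

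Say that $Q_0$ is *in general position* if all $\vartheta_{j,a}\ge1/K'$. Conditionally on $A$, this has probability tending to $1$ as $K'\to\infty$, uniformly in $A$.

Taking exterior powers gives
$$\vartheta_{j,a}\prod_{i\le a}\sigma_i(P_j)\le\prod_{i\le a}(D_j)_{ii}\le\prod_{i\le a}\sigma_i(P_j).$$
Also $(U_j)_{ab}\prod_{i\le a}(D_j)_{ii}$ is an $a\times a$ minor of $T_j\cdots T_1$, so $|(U_j)_{ab}|\le1/\vartheta_{j,a}$.

Now $T_j=D_jU_jU_{j-1}^{-1}D_{j-1}^{-1}$ and $\|T_j\|_{\rm op}\le K$. So in general position, with $b_0=O(\log KK')$,
$$|\log(D_j)_{aa}+y(j,a)|\le b_0,\qquad|T_{\mathsf e}|\le e^{b_0-(y(\mathrm{head})-y(\mathrm{tail}))_+}.\tag{8}$$

Fix $K'$ so that general position has conditional probability at least $1/2$. By independence of the edge weights, the probability of $\mathcal E(K,L)$ with a prescribed $y$ is at most a constant times
$$K^{O(1)}\exp\Big(-\sum_{\mathsf e}\mathrm{cap}(\mathsf e)\,(y(\mathrm{head})-y(\mathrm{tail}))_+\Big).$$
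The sum in the exponent equals the sum over $s\ge0$ of the capacities leaving $\{y\le s\}$. Each such capacity is at least $1$ when $s<\max y$. For a given chain, durations and overshoot, there are $(2+\ell_\infty)^{O(1)}$ choices of $y$. Therefore
$$\mathbb P\big(\mathcal E(K,L)\text{ with given }(u^i),(\ell_i),\ell_\infty\big)\lesssim K^{O(1)}\exp\Big(-\sum_i\ell_i\mathsf E(u^i)-\frac{\ell_\infty}2\Big),\tag{9}$$
uniformly for bounded $\nu$.

### 4.2 A joint limit

For the original $\nu$, formula (7) shows that $\min\mathsf E=c_*$. The minimizers correspond to the $h$-subsets $I\subset\{1,\dots,\mu\}$, which list the layers $j_i$ that receive an extra unit. We call these profiles *optimal*.

Inclusion of optimal profiles is the componentwise order on subsets. It is graded by $\sum_{i\in I}i-\binom{h+1}2$, and every maximal chain has the form $u^0<\dots<u^q$.

Now replace $\nu_{j_i}$ by $\nu_{j_i}+i\eta$, with $\eta\ge0$ small, and let $c(\eta)$ be the new minimum of $\mathsf E$. Along **every** maximal chain of optimal profiles,
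$$\mathsf E(u^i)=c(\eta)+i\eta.$$
All other profiles have $\mathsf E\ge c(\eta)+1/2$. Put
$$\Lambda=\int_0^Le^{-\eta s}ds,\qquad\mathcal I(L,\eta)=e^{c(\eta)L}\Lambda^{-q}\,\mathbb E_\eta F(A,e^LP_\flat).$$

**Lemma 4.** *$\mathcal I(L,\eta)$ has a limit as $(L,\eta)\to(\infty,0)$ jointly, with $\eta=0$ allowed.*

*Proof.* Sum (9), using $\sum\ell_i=\lceil L\rceil$ to eliminate the duration of the lowest optimal profile, if there is one. Every other optimal profile contributes $O(\Lambda)$. Each nonoptimal profile, and the overshoot, contributes a convergent geometric series. Hence
$$\mathbb P_\eta(\mathcal E(K,L))\lesssim K^{O(1)}e^{-c(\eta)L}\Lambda^q.$$
At $\eta=0$ this is (5).

Fix $K$ so that the integrand vanishes off $\mathcal E(K,L)$. The same summation bounds the contributions of three sets of samples to $\mathcal I$.

1. Samples not in general position contribute an amount that tends to $0$ as $K'\to\infty$, uniformly in $L$ and $\eta$.
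2. Samples whose overshoot or some nonoptimal duration exceeds $\ell'$ contribute $O(e^{-\ell'/4})$.
3. For fixed $\ell',\ell''$, consider the remaining samples in which fewer than $q+1$ optimal profiles have duration at least $\ell''$. They contribute $O(1/\Lambda)=o(1)$.

Discard these three sets. Every other sample determines a maximal chain $\mathbf u=(u^0,\dots,u^q)$.

**Coordinates for a chain.** Give a node *level* $i$ if it first appears in $u^i$, and level $q+1$ if it never appears. For each $1\le i\le q$, fix a node $(j,a)$ of level $i$ and put $s_i=-\log(D_j)_{aa}$. Put $s_0=0$, $s_{q+1}=L$ and $g_i=s_{i+1}-s_i$. Define $x$ by
$$T_{\mathsf e}=x_{\mathsf e}\exp\Big(-\sum_{i:\ \mathsf e\text{ leaves }u^i}g_i\Big).$$
Then $x$ ranges over a fixed manifold $\mathcal X$. It is defined by requiring the product of the diagonal $x_{\mathsf e}$ up to each chosen node to equal $1$. The map $T\mapsto(s,x)$ is a bijection onto $\mathbb R^q\times\mathcal X$.

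This map is affine in the logarithms of the diagonal entries, and it rescales the other entries. Hence
$$\prod_{\mathsf e}|T_{\mathsf e}|^{\mathrm{cap}(\mathsf e)-1}dT_{\mathsf e}=e^{-c(\eta)L-\eta\sum_iig_i}\,ds\;\omega_\eta(dx),$$
where $\omega_\eta$ has a positive density that is jointly continuous in $\eta$ and $x$.

By (8), every sample that we kept has $x$ in a compact set $\mathcal X_0$ depending only on $K,K',\ell'$. Its gaps satisfy $g_i\ge g_*:=\ell''-O(1)$. For large $\ell''$, the regions
$$\{x\in\mathcal X_0,\ \min_ig_i\ge g_*\}$$
belonging to different chains are disjoint, because the numbers $(D_j)_{aa}$ determine the levels. So, up to the errors 1–3, $\mathcal I$ is the sum of the contributions of these regions.

**Convergence on a region.** As all gaps tend to infinity, the $T_j$ converge uniformly on $\mathcal X_0$, and so does the Gaussian factor.

Every path from layer $0$ to a node $(N,a)$ with $a>r$ leaves each $u^i$. So the last $k$ rows of $e^LT_N\cdots T_1$ are polynomials in $x$ and the $e^{-g_i}$. The first $r$ rows stay in a compact set of matrices of rank $r$. It follows that $e^LP_\flat$ also converges uniformly.

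Finally, $\sum_iig_i=\sum_{i=1}^q(L-s_i)$, so
$$\int_{0<s_1<\dots<s_q<L}e^{-\eta\sum_iig_i}\,ds=\frac{\Lambda^q}{q!}.$$
Under the normalized measure, the $s_i$ are the order statistics of independent variables with density at most $1/\Lambda$. So all gaps tend to infinity in probability, and the contribution of each region converges.

The errors can be made arbitrarily small, so $\mathcal I$ converges. ∎

### 4.3 The limit when the minimizer is unique

Fix a small $\eta>0$. In this subsection, $\nu$, $f$ and $c_*$ denote the perturbed quantities. The unique minimizer $u$ has drops $e_1,\dots,e_N$, and $f_j-f_\alpha>-1$ whenever $e_\alpha>0$.

**Lemma 5.** *In this case (6) holds with $q=0$. The constant is (2) with $H=1$ and no factor omitted.*

*Proof.* **Localization.** Apply the proof of Lemma 4 to the one-element chain $u$. It shows that $e^{c_*L}\mathbb EF$ converges to the integral of $F$ against a measure. The $A$-component of this measure is obtained from absolutely continuous triangular matrices by setting the edges leaving $u$ to zero and rotating.

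All such tuples satisfy $\operatorname{rank}(A_j\cdots A_{i+1})\le n-u_i+u_j$. Equality holds when each $T_j$ is diagonal with zeros exactly in the positions $(u_j,u_{j-1}]$. So equality holds almost everywhere, and the limit measure is carried by
$$\mathcal O=\{A:\operatorname{rank}(A_j\cdots A_{i+1})=n-e_{i+1}-\dots-e_j\text{ for all }i<j\}.$$
It suffices to compute this measure near points of $\mathcal O$.

**Coordinates.** For $A\in\mathcal O$, the rank conditions force $\ker(A_N\cdots A_{j+1})\subset\operatorname{im}P_j$. So the $j$th space carries the flag
$$\ker A_{j+1}\subset\dots\subset\ker(A_N\cdots A_{j+1})\subset\operatorname{im}(A_j\cdots A_1)\subset\dots\subset\operatorname{im}A_j\subset\mathbb R^n .$$
Its successive quotients have dimensions $e_\alpha$, in the order $<_j$. It depends continuously on $A\in\mathcal O$. The map $A_j$ kills the first member of flag $j-1$ and maps the later members onto the successive members of flag $j$.

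In adapted orthonormal bases, $A_j$ therefore has the block pattern of $X_j$ from Section 2.2, with invertible diagonal blocks $X_j^{\alpha\alpha}$ for $\alpha\ne j$. Conversely, every such tuple $X$ lies in $\mathcal O$ and has the coordinate flags.

Let $Z_j$ have only the blocks $Z_j^{\beta j}$ with $1\le\beta\le j$. Near $\mathcal O$, write
$$A_j=Q_j(X_j+Z_j)Q_{j-1}^\top .$$
Here $Q_j$ is taken modulo $\prod_\alpha O(e_\alpha)$. It ranges over a flag manifold of dimension $\mathsf d=\frac12(n^2-\sum_\alpha e_\alpha^2)$ and volume $\pi^{\mathsf d/2}\prod_\alpha S(e_\alpha)/S(n)$. The next computation shows that these are local coordinates.

**The Jacobian at $Z=0$.** It is the absolute determinant of
$$(\xi_j)_{j=0}^N\longmapsto(\xi_jX_j-X_j\xi_{j-1})_{j=1}^N\quad\text{modulo the block patterns of }X\text{ and }Z,$$
where $\xi_j$ is strictly block lower triangular for $<_j$. Write $\mathsf D_j^\alpha=|\det X_j^{\alpha\alpha}|$.

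First let $X$ be block diagonal. The map then splits over pairs $\alpha<\beta$, with $\infty$ counted as $N+1$. For one pair, the block of $\xi_j$ goes from $\beta$ to $\alpha$ when $\alpha\le j<\beta$, and from $\alpha$ to $\beta$ otherwise. The $N+1$ components of the image are:

| Layer | Components |
|---|---|
| $j<\alpha$ or $j>\beta$ | $\xi_jX_j^{\alpha\alpha}-X_j^{\beta\beta}\xi_{j-1}$ |
| $j=\alpha$ | $-X_\alpha^{\beta\beta}\xi_{\alpha-1}$ and $\xi_\alpha X_\alpha^{\beta\beta}$ |
| $\alpha<j<\beta$ | $\xi_jX_j^{\beta\beta}-X_j^{\alpha\alpha}\xi_{j-1}$ |
| $j=\beta$ | $\xi_\beta X_\beta^{\alpha\alpha}$ |

This system is triangular: solve downwards from $\xi_{\alpha-1}$, and upwards from $\xi_\alpha$ and from $\xi_\beta$. Its absolute determinant is
$$(\mathsf D_\alpha^\beta)^{e_\alpha}\prod_{j<\beta}(\mathsf D_j^\beta)^{e_\alpha}\prod_{j\ge\beta}(\mathsf D_j^\alpha)^{e_\beta}.\tag{10}$$

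The Jacobian does not depend on the off-diagonal blocks of $X$. To see this, scale block $\alpha$ of the $j$th space by $\tau^{j+\mathrm{pos}_j(\alpha)}$, where $\mathrm{pos}_j$ is the position in $<_j$. This fixes the diagonal blocks of $X$ and sends the other blocks to $0$ as $\tau\to\infty$. It multiplies the Jacobian by a fixed power of $\tau$. That power is zero, because (10) is nonzero at the fixed points.

**From $Z$ to $Y$.** We have $P_\flat=Q_NYQ_0^\top+O(|Z|^2)$, where $Y$ is the part of
$$\sum_jX_N\cdots X_{j+1}Z_jX_{j-1}\cdots X_1$$
with both block indices finite. The block patterns give $Y^{\alpha\beta}=0$ for $\alpha>\beta$. For $\alpha\le\beta$ they give
$$Y^{\alpha\beta}=X_N^{\alpha\alpha}\cdots X_{\beta+1}^{\alpha\alpha}\,Z_\beta^{\alpha\beta}\,X_{\beta-1}^{\beta\beta}\cdots X_1^{\beta\beta}+\cdots.$$
The omitted terms involve only blocks $Z_{\beta'}^{\alpha'\beta'}$ with $[\alpha',\beta']\subsetneq[\alpha,\beta]$. So $Z\mapsto Y$ is triangular and invertible. Also
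$$|\det A_j|=|\det Z_j^{jj}|\prod_{\alpha\ne j}\mathsf D_j^\alpha.$$

Now express $\prod_j|\det A_j|^{\nu_j}dA$ in the variables $(Q,X,Y)$. The factors are as follows.

* A pair $\alpha<\beta\le N$ contributes (10) divided by the Jacobian of $Z_\beta^{\alpha\beta}\mapsto Y^{\alpha\beta}$. This quotient is $(\mathsf D_\alpha^\beta)^{e_\alpha}(\mathsf D_\beta^\alpha)^{e_\beta}$.
* The pairs with $\beta=\infty$ together contribute $\prod_j(\mathsf D_j^\infty)^{e_j+k}$.
* The measure $|\det Z_\alpha^{\alpha\alpha}|^{\nu_\alpha}dZ_\alpha^{\alpha\alpha}$ becomes $|\det Y^{\alpha\alpha}|^{\nu_\alpha}dY^{\alpha\alpha}\prod_{j\ne\alpha}(\mathsf D_j^\alpha)^{-f_\alpha}$.
* The rest of $|\det A_j|^{\nu_j}$ is $\prod_{\alpha\ne j}(\mathsf D_j^\alpha)^{\nu_j}$.

The total exponent of $\mathsf D_j^\alpha$ is $f_j-f_\alpha$, for every $\alpha\ne j$.

On the support of the integrand, $Z=O(e^{-L})$. Rescaling $Z$ by $e^{-L}$ produces the factor $e^{-c_*L}$. So the limit measure is a constant times
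$$dQ\;\prod_j\Big[e^{-\|X_j\|_F^2/2}\prod_{\alpha\ne j}(\mathsf D_j^\alpha)^{f_j-f_\alpha}\,dX_j\Big]\;\prod_{\alpha\le N}|\det Y^{\alpha\alpha}|^{\nu_\alpha}\,dY.$$
Up to normalization, this is $e^{\|Y\|_F^2/2}$ times the law of Section 2.2.

**The constant.** Since $\dim X+\dim Y=Nn^2-(N+1)\mathsf d$, the constant in (6) is
$$\Big(2^{-\mathsf d/2}\frac{\prod_\alpha S(e_\alpha)}{S(n)}\Big)^{N+1}\prod_{j=1}^N\frac{g(e_j,\nu_j)}{g(n,\nu_j)}\prod_{\alpha\ne j}g(e_\alpha,f_j-f_\alpha).$$
Inserting the formula for $g$ gives the Gamma factors of (2). The powers of $2$ agree because
$$-(N+1)\mathsf d+\sum_j(e_j-n)\nu_j+\sum_{j,\alpha}e_\alpha(f_j-f_\alpha)=-(N-1)c_* .\qquad∎$$

### 4.4 Proof of (6)

By Lemma 4,
$$\lim_{L\to\infty}\mathcal I(L,0)=\lim_{\eta\downarrow0}\lim_{L\to\infty}\mathcal I(L,\eta).$$
The inner limit on the right is $\eta^q$ times the limit in Lemma 5.

As $\eta\downarrow0$, exactly $q$ of the Gamma factors diverge. They are
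$$\Gamma\big(\tfrac12(i'-i)\eta\big)\sim\frac2{(i'-i)\eta},\qquad i\le h<i'.$$
Their product is asymptotic to $2^q\eta^{-q}/H$. All other factors converge. The laws $\mathcal G(e,a)$ are weakly continuous on $a\ge-1$, so the perturbed ensemble converges to that of Section 2.2.

Since $\Lambda=L$ at $\eta=0$, this proves (6), and with it Proposition 3. ∎

## 5. Fixed targets and the corollaries

**Proof of Theorem B.** The group $GL(d_N)\times GL(d_0)$ acts on tuples through the outer layers, and $P$ is equivariant. For $M'\in\mathcal M_r$ near $M$, choose $g_{M'}$ smoothly with $g_{M'}M'=M$ and $g_M=1$. Let $J(M')$ be its Jacobian on tuples.

Let $\psi$ be a continuous probability density on $\mathcal M_r$ supported near $M$. With $\varepsilon=t^{-1/2}=e^{-L}$, a change of variables gives
$$\int\Psi\Big(A,\frac{P-M}\varepsilon\Big)dA=\iint(\psi J)(M')\,\Psi\Big(g_{M'}A,\ g_{M'}\frac{P-M'}\varepsilon\Big)\,dM'\,dA.\tag{11}$$

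First let $\Psi$ have compact support. For small $\varepsilon$, the inner integral vanishes off some $\mathcal E(K,L)$. On that set it equals $\varepsilon^\delta(F(A,P_\flat/\varepsilon)+o(1))$ uniformly, where
$$F(A,Y)=(\psi J)(P_\sharp)\int_{T_{P_\sharp}\mathcal M_r}\Psi\big(g_{P_\sharp}A,\ g_{P_\sharp}(Y+v)\big)\,dv.$$
Cutoffs in $Y$ and in $\operatorname{dist}(P,\mathcal M_r)$ make $F$ continuous and compactly supported without changing these values. By (5), the $o(1)$ term is negligible.

Apply (6) to $F/\varphi$, noting that $2L=\log t$. The limit in Theorem B exists and equals
$$\mathsf a\int(\psi Jp)(M')\,\mathbb E\Big[\frac{e^{\|Y^*\|_F^2/2}}{\varphi(A^*)}\int_{T_{M'}\mathcal M_r}\Psi\big(g_{M'}A^*,g_{M'}(Y^*+v)\big)dv\ \Big|\ P(A^*)=M'\Big]dM'.$$

The conditional law, multiplied by $p(M')$, is weakly continuous in $M'$. Indeed, conditioning amounts to solving for $X_N^{\infty\infty}$ in terms of the product and the other factors. The density of $X_N^{\infty\infty}$, multiplied by $|\det|^r$, is bounded and continuous, so dominated convergence applies.

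The left side of (11) does not depend on $\psi$. Let $\psi$ shrink to $M$, and write the $v$-integral as a Gaussian expectation. This gives the stated formula for compactly supported $\Psi$.

For general $\Psi$, it suffices to show that, for all $K\ge2$ and $L\ge1$,
$$\operatorname{vol}\{\|A\|\le K,\ \|P-M\|\le K\varepsilon\}\lesssim K^{O(1)}\varepsilon^{\delta+c_*}L^q.\tag{12}$$
This is trivial if $K\varepsilon$ exceeds a small constant. Otherwise, (11) bounds the left side by a constant times
$$(K\varepsilon)^\delta\operatorname{vol}\{\|A\|\lesssim K,\ \sigma_r(P)\gtrsim1,\ \sigma_{r+1}(P)\lesssim K\varepsilon\}.$$
Dividing $A$ by $K$ maps this last set into a bounded part of $\mathcal E(K^{O(1)},L)$, where $\varphi$ is bounded below. Now (5) gives (12). ∎

**Proof of Corollary C.** The measure $\tau=e^{\|Y\|_F^2/2}\operatorname{Law}(Y)$ is locally finite and homogeneous of degree $c_*$. So it gives no mass to the unit sphere of any norm. Theorem B with $t=1/s$ therefore gives $\kappa=\mathsf a\,\tau(\|Y\|\le1)$.

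Homogeneity and $\int e^{-\|Y\|_F^2/2}d\tau=1$ give
$$\tau(\|Y\|_F\le1)=\frac{2^{-c_*/2}}{\Gamma(c_*/2+1)}.$$

For the operator norm, block rotations on the left make $Y$ upper triangular. Its diagonal entries are then $\chi_{\beta_1},\dots,\chi_{\beta_n}$, where the $\beta_a$ list the numbers $\nu_j+i$ with $1\le i\le e_j$. Thus $\tau$ may be replaced by
$$\frac{\prod_aY_{aa}^{\beta_a-1}\,dY}{2^{c_*/2-n}\,\pi^{n(n-1)/4}\prod_a\Gamma(\beta_a/2)}.$$
Put $W=Y^\top Y$, so that $dW=2^n\prod_aY_{aa}^{n+1-a}dY$. Gindikin's beta integral [FK, Thm. VII.1.7] states that
$$\int_{0<W<I}\prod_aY_{aa}^{\beta_a+a-1}\,\frac{dW}{(\det W)^{(n+1)/2}}=\pi^{n(n-1)/4}\prod_{a=1}^n\frac{\Gamma(\frac{a+1}2)\,\Gamma(\frac{\beta_a}2)}{\Gamma(\frac{\beta_a+n+1}2)}.$$
Dividing by the normalization gives $\kappa_{\rm op}$. ∎

**Proof of Corollary D.** With $\Delta=\sqrt t(P-M)$, the likelihood ratio is exactly
$$\exp\big(\langle\Xi_t,\Delta\rangle-\tfrac12\operatorname{tr}\Delta\Sigma_t\Delta^\top\big).$$
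The sequence $\Xi_t$ is tight, and $\Sigma_t$ converges to a positive definite matrix.

Let $(\Xi,\Sigma)$ range over a compact set with $\Sigma>0$. Multiply the likelihood ratio by $\pi(A)$ and by any test function of bounded-Lipschitz norm at most $1$. The resulting family is locally equicontinuous and uniformly rapidly decreasing. By (12), the convergence in Theorem B is uniform over this family. The limiting masses are bounded away from $0$, and the first two claims follow.

If all widths equal $n$ and $k\ge1$, then $e_j=\lceil k/N\rceil$ for $j\le h$, and $e_j$ is one less for $j>h$. For $j\le h$, the block triangular part of $X_j$, of size $n-e_j$, is invertible.

For $j>h$, this part has exactly $h\ge1$ singular diagonal blocks, each of corank one. Linking the kernel of each singular block to the cokernel of the preceding one gives total corank one. Generic off-diagonal blocks therefore give corank one too. In both cases $\operatorname{rank}X_j=n-\lceil k/N\rceil$ almost surely. For $k=0$, every $X_j$ is invertible. ∎
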